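\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath,geometry}
\title{HyperK\"ahler rigidity and the quaternionic Calabi problem on HKT manifolds with trivial canonical bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pa}{\partial}
\newcommand{\jpar}{\partial_J}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\begin{document}
\maketitle

\textbf{Abstract:} We prove that a closed HKT manifold with holomorphically trivial canonical bundle is hyperK\"ahler, unless it carries a degenerate closed semipositive $(2,0)$ form or its general twistor fibre carries a singular holomorphic distribution. The first exception cannot occur if $h^{0,2}=1$. For such manifolds the Alesker-Verbitsky conjecture therefore holds whenever singular distributions are absent. No curvature, symmetry or polystability assumption is made. The conjecture in full generality is not settled here.

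\section{Introduction}

Let $(M,I,J,K,g)$ be a closed HKT manifold of quaternionic dimension $n$, with HKT form $\Omega$ and a nowhere vanishing holomorphic $(2n,0)$ form $\Theta$. The quaternionic Calabi conjecture of Alesker and Verbitsky \cite{AV10} predicts that
\begin{equation}\label{qma}
(\Omega+\pa\jpar\phi)^n=e^F\Omega^n,\qquad \Omega+\pa\jpar\phi>0
\end{equation}
has a smooth solution for every smooth $F$ with $\int_M(e^F-1)\Omega^n\wedge\overline\Theta=0$.

The uniform estimate for (\ref{qma}) is known in sharp form, by the work of Sroka \cite{Sr22}. The second order estimate is missing. Dinew and Sroka \cite{DS21} obtained it for a hyperK\"ahler background metric, and Gentili and Vezzoni \cite{GV26} treated locally conformally hyperK\"ahler manifolds. Continuous solutions on locally flat manifolds are constructed in \cite{GTV26}.

We approach the conjecture by asking how far its hypotheses are from those of \cite{DS21}. The basic non-hyperK\"ahler manifolds to which it applies are nilmanifolds \cite{BDV09} and Swann's torus bundles \cite{Sw10}. They fibre over smaller HKT manifolds, and the form pulled back from the base is closed, semipositive and degenerate. One would like to know whether there are also indecomposable examples. These would be new building blocks, standing next to the irreducible hyperK\"ahler manifolds.

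The closest earlier rigidity results assume a K\"ahler metric on $(M,I)$ \cite{V05}, or a condition on the torsion or curvature of the HKT metric \cite{IP10,FG24}. Our result has no assumption of this kind. By a \emph{singular distribution} on a complex manifold we mean a saturated coherent subsheaf of the tangent sheaf which is not a subbundle.

\begin{theorem}\label{mt}
Let $(M,I,J,K,g)$ be a closed, connected HKT manifold of quaternionic dimension $n$ such that $(M,I)$ has holomorphically trivial canonical bundle. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] The hypercomplex structure $(I,J,K)$ admits a hyperK\"ahler metric.
\item[(b)] There is a non-zero smooth $J$-real $(2,0)$ form $\eta\geq0$ with $\pa\eta=0$ and $\eta^n=0$.
\item[(c)] For all but countably many induced complex structures $L$, the manifold $(M,L)$ carries a singular distribution.
\end{enumerate}
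\end{theorem}

The examples above show that (b) cannot be omitted. It is excluded by the condition $h^{0,2}=1$, which singles out the irreducible manifolds among the simply connected hyperK\"ahler ones.

\begin{corollary}\label{cor}
Assume in addition that $h^{0,2}(M,I)=1$. Then exactly one of (a) and (c) holds. If (c) fails, equation (\ref{qma}) has a smooth solution for every normalized $F$.
\end{corollary}

The proof also gives the following Bochner type statement, for any value of $h^{0,2}$.

\begin{theorem}\label{forms}
Let $M$ be as in Theorem \ref{mt}. Outside a countable set of induced complex structures $L$, the following is true. If $(M,L)$ has no singular distribution, then its holomorphic forms are closed, $h^{p,0}(M,L)\leq h^{0,p}(M,L)$ for all $p$, and its holomorphic vector fields commute.
\end{theorem}

Here is the method. If (c) fails, the tangent bundle is an iterated extension of stable bundles. Their Hermitian-Einstein connections are hyperholomorphic, by the argument of Verbitsky \cite{V96}. Two difficulties remain: the extensions need not split, as on nilmanifolds, and these unitary connections have no evident relation to the Obata connection. For the first we use the formality argument of \cite{DGMS75}, applied to extensions in the manner of Simpson \cite{Si92}. It attaches a non-zero closed semipositive form to every stable factor.

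The second difficulty is the main point. We build a quaternionic endomorphism from the difference of the two connections and show that it is nilpotent, because quaternionic determinants are non-negative. This positivity also underlies the calibrations of \cite{GV13}. A second induced complex structure is then used to lower the order of nilpotency. That step is an algebraic variant of Gromov's argument \cite{Gr91} for K\"ahler forms with a primitive of controlled growth, and it is written with Gaussian and Berezin integrals as in \cite{MQ86}.

Section 2 sets up the calculus. Section 3 contains the comparison of connections, and Section 4 the proofs of the results above.

\section{Preliminaries}

Throughout, $M$ is as in Theorem \ref{mt}, and endomorphisms act from the left. The Obata connection $\nabla$ is the torsion-free connection preserving $I$, $J$ and $K$. By \cite{V07}, on a closed HKT manifold with trivial canonical bundle its holonomy lies in $SL(n,\hh)$. Thus $\Theta$ is parallel, and we scale it to be a positive multiple of $\Omega^n$ at each point. Since $SL(1,\hh)=Sp(1)$, the case $n=1$ is hyperK\"ahler, and we assume $n\geq2$.

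Put $E=T^{1,0}_IM$. It carries the parallel antilinear map $jx=J\bar x$, with $j^2=-1$. For $x\in E$ set $x_0=Jx$ and $x_1=x$, so that
\begin{equation}\label{bar}
\overline{x_0}=(jx)_1,\qquad \overline{x_1}=-(jx)_0.
\end{equation}
The induced complex structures $L=aI+bJ+cK$ are parametrized by $\lambda\in\cc\cup\{\infty\}$ through $T^{0,1}_L=\{x_0+\lambda x_1\}$. The values $0$ and $\infty$ give $I$ and $-I$.

Let $W$ be a complex vector bundle with a connection of curvature $R$. On the spaces $A^k(W)$ of sections of $\Lambda^kE^*\otimes W$ define
\[
d_i\alpha=\sum_k e^k\wedge\nabla_{(e_k)_i}\alpha\quad(i=0,1),\qquad D_\lambda=d_0+\lambda d_1,
\]
where $e_k$ and $e^k$ are dual frames of $E$ and $E^*$. As the Obata connection is torsion-free, $D_\lambda$ is the covariant Dolbeault operator of the structure with parameter $\lambda$. Hence $d_0^2$, $d_1^2$ and $d_0d_1+d_1d_0$ are the multiplications by $R(x_0,y_0)$, $R(x_1,y_1)$ and
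\[
\Phi(x,y)=R(x_0,y_1)+R(x_1,y_0).
\]
The connection is \emph{hyperholomorphic} if all three vanish. The Obata connection on $E$ is hyperholomorphic, since $(E,D_\lambda)$ is the holomorphic tangent bundle of $(M,L)$. We call a form \emph{closed} if both $d_0$ and $d_1$ annihilate it. The identity $\iota\in A^1(E)$ is closed. On scalar forms $A^k=\Lambda^{k,0}$ we have $d_1=\pa$ and $d_0=\pm\jpar$, and the cohomology of $d_0$ is $H^{0,k}(M,I)$.

For $\alpha\in A^k(W)$ let $\alpha^c=\overline{\alpha(j\cdot,\dots,j\cdot)}\in A^k(\overline W)$. By (\ref{bar}),
\begin{equation}\label{conj}
(d_0\alpha)^c=-d_1\alpha^c,\qquad (d_1\alpha)^c=d_0\alpha^c.
\end{equation}
A form $\eta\in A^2$ is $J$-real if $\eta^c=\eta$, and semipositive if moreover $\eta(x,jx)\geq0$. The HKT form $\Omega$ is positive and closed. For $\alpha\in A^{2n}$ we write $\int\alpha=\int_M(\alpha/\Theta)\,dV$, with $dV$ a parallel volume form. The divergence theorem gives $\int d_i\beta=0$.

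If $W$ is hermitian and the connection is unitary, let $\langle\alpha,\beta\rangle$ be the scalar form obtained by contracting $\alpha^c\wedge\beta$. For $\alpha\in A^1(W)$ and $\beta\in A^2(W)$ we have
\begin{gather}
\langle\alpha,\alpha\rangle(x,jx)=|\alpha(x)|^2+|\alpha(jx)|^2,\label{pos}\\
\beta\wedge\Omega^{n-1}=0\ \Longrightarrow\ \langle\beta,\beta\rangle\wedge\Omega^{n-2}=-c_n|\beta|^2\Omega^n,\quad c_n>0.\label{hr}
\end{gather}
For (\ref{hr}), reduce to a scalar $J$-real form and diagonalize it with respect to $\Omega$. Its eigenvalues satisfy $\sum\mu_k=0$, and so $2\sum_{k<l}\mu_k\mu_l=-\sum\mu_k^2$.

\begin{remark}\label{rot}
Replacing $(x_0,x_1)$ by $(x_0+\lambda x_1,\,x_1-\bar\lambda x_0)/\sqrt{1+|\lambda|^2}$ preserves (\ref{bar}) and the notion of a closed form. So any induced structure can take the place of $I$, with the same $E$, $j$, $\Omega$ and $\Theta$.
\end{remark}

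We need a small part of Verbitsky's Hodge theory \cite{V02}, with coefficients.

\begin{lemma}\label{hodge}
Let $W$ have a unitary hyperholomorphic connection.
\begin{enumerate}
\item[(i)] A section $X$ with $d_0d_1X=0$ is parallel.
\item[(ii)] If $\alpha\in A^1(W)$ and $d_0d_1\alpha=0$, then $\alpha=P+d_0X+d_1Y$ with $P$ closed. If $d_0\alpha=0$, one can take $Y=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (\ref{conj}), for sections $X,Y$ and for both $i=0$ and $i=1$,
\[
\int\langle Y,d_0d_1X\rangle\wedge\Omega^{n-1}=-\int\langle d_iY,d_iX\rangle\wedge\Omega^{n-1}.
\]
Thus the elliptic operator $X\mapsto d_0d_1X\wedge\Omega^{n-1}/\Theta$ is self-adjoint, and by (\ref{pos}) its kernel consists of the parallel sections. This proves (i).

The sections $d_i\alpha\wedge\Omega^{n-1}/\Theta$ are orthogonal to this kernel. So we can choose $X,Y$ such that $P=\alpha-d_0X-d_1Y$ satisfies $d_iP\wedge\Omega^{n-1}=0$ for both $i$, with $Y=0$ if $d_0\alpha=0$. Since $d_0d_1P=0$, integration by parts gives $\int\langle d_iP,d_iP\rangle\wedge\Omega^{n-2}=0$. Now (\ref{hr}) yields $d_iP=0$.
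\end{proof}

For the Chern connection of a hermitian holomorphic bundle, (\ref{bar}) gives
\[
\Phi(x,jx)=-R(x_1,\overline{x_1})-R\big((jx)_1,\overline{(jx)_1}\big),\qquad \Phi(jx,jy)^*=\Phi(x,y).
\]
So $\Phi\wedge\Omega^{n-1}/\Omega^n$ is a constant multiple of the mean curvature with respect to $g$, and $\tr(\Phi\wedge\Phi)=\langle\Phi,\Phi\rangle$. Moreover $\int d_0d_1u\wedge\Omega^{n-1}=0$ for all functions $u$. Hence $\int\tr\Phi\wedge\Omega^{n-1}$ is, up to a constant factor, the degree for the Gauduchon metric conformal to $g$. Stability will refer to this degree. By Li and Yau \cite{LY87}, a stable bundle of degree zero has a hermitian metric with $\Phi\wedge\Omega^{n-1}=0$.

The next observation is in the spirit of \cite{SV12}.

\begin{lemma}\label{deg}
Outside a countable set of induced structures $L$, every holomorphic line bundle on $(M,L)$ has degree zero.
\end{lemma}
\begin{proof}
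For a $d$-closed $2$-form $\rho$ on $M$ put $\rho_\lambda(x,y)=\rho(x_0+\lambda x_1,y_0+\lambda y_1)$. The polynomial $p(\lambda)=\int\rho_\lambda\wedge\Omega^{n-1}$ is a section of $\mathcal O(2)$ on $\cc P^1$. It depends only on the de Rham class of $\rho$, because $\rho_\lambda$ is $D_\lambda$-exact when $\rho$ is exact. Discard the zeros of all non-zero sections $p$ coming from integral classes.

Let $L$ be one of the remaining structures, moved to $\lambda=0$ by Remark \ref{rot}. If $\rho$ is the Chern form of a line bundle on $(M,L)$, then $p(0)=0$, and so $p\equiv0$. The degree is a multiple of $p'(0)$.
\end{proof}

We call such structures $L$ \emph{general}.

\section{Comparison between the Obata connection and unitary connections}

In this section $S$ is a bundle with a unitary hyperholomorphic connection, and $f:S\to E$ is a non-zero $I$-holomorphic map, that is $d_0f=0$. Its failure to be parallel is measured by the endomorphisms
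\[
A_\xi=(d_1f)\xi,\qquad b_\xi=A_\xi-jA_\xi j\qquad(\xi\in S)
\]
of $E$. The endomorphism $b_\xi$ commutes with $j$. It is real-linear in $\xi$, with complex-linear part $A_\xi$.

We compute in the exterior algebra $\Lambda(E^*\oplus E)$ and omit the wedge sign. An endomorphism $m$ is identified with the even element $\sum e^k\,m(e_k)$. Let $[\Psi]$ be the coefficient of $\iota^{2n}/(2n)!$ in $\Psi$. For invertible $m$, a $1$-form $\alpha$, a $2$-form $\eta$ and $x,x'\in E$,
\begin{equation}\label{ber}
\begin{gathered}
{}[e^m]=\det m,\qquad [\alpha\,x\,e^m]=\det m\cdot\alpha(m^{-1}x),\\
[\eta\,x\,x'e^m]=-\det m\cdot\eta(m^{-1}x,m^{-1}x').
\end{gathered}
\end{equation}
The last two identities follow by differentiating the first in rank one directions.

We allow coefficients in the bundle of polynomials in $(\xi,\bar\xi)$ on the fibres of $S$. This is a direct sum of hyperholomorphic bundles, and $d_0,d_1$ act as odd derivations. Let $\ee$ be the mean with respect to the standard Gaussian measure on the fibres. It commutes with $d_i$, because the connection on $S$ is unitary. Therefore
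\begin{equation}\label{stokes}
\int_M\ee\,[d_i\Psi]\,dV=0.
\end{equation}
Consider the odd elements $v=f\xi$ and $w=jf\xi$. By (\ref{bar}) we have $d_0v=0$, $d_1v=A_\xi$, $d_0w=jA_\xi j$ and $d_1w=0$. So for $\lambda\in\cc\setminus\{0\}$,
\begin{equation}\label{exact}
b_\xi=D_\lambda y,\qquad\text{where }y=\lambda^{-1}v-w.
\end{equation}

\begin{lemma}\label{nil}
Every $b_\xi$ is nilpotent. In particular $\tr A_\xi=0$.
\end{lemma}
\begin{proof}
Write $\det(t+b_\xi)=\sum_k\sigma_k(\xi)t^{2n-k}$. For $k\geq1$ the coefficient $\sigma_k$ is a multiple of $[b_\xi^k\iota^{2n-k}]=[D_\lambda(y\,b_\xi^{k-1}\iota^{2n-k})]$, the powers being exterior ones. Thus $\int_M\ee\,\sigma_k\,dV=0$.

For real $t$ the map $t+b_\xi$ commutes with $j$, so its determinant is non-negative. Suppose that $k\geq1$ is the largest index with $\sigma_k\not\equiv0$. Then
\[
\sigma_k=\lim_{t\to0^+}t^{k-2n}\det(t+b_\xi)\geq0,
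\]
which contradicts the vanishing of its mean. Hence $\det(t+b_\xi)=t^{2n}$. Finally, $\tr A_\xi$ is the complex-linear part of $\tr b_\xi=0$.
\end{proof}

For $\omega\in A^1(E^*)$ let $i_\omega$ be the even derivation of $\Lambda(E^*\oplus E)$ which vanishes on $E^*$ and sends $x\in E$ to the $1$-form $\omega(\cdot)(x)$. It commutes with $D_\lambda$ if $D_\lambda\omega=0$. The next proposition is the heart of the paper.

\begin{proposition}\label{comp}
Suppose that for some $\lambda\in\cc\setminus\{0\}$ there are $\omega\in A^1(E^*)$ and $\beta\in A^1$ such that $D_\lambda\omega=0$ and the form
\[
\eta=i_\omega\iota+D_\lambda\beta
\]
is semipositive, with $\eta^n\not\equiv0$. Then every $A_\xi$ vanishes on $f(S)+jf(S)$.
\end{proposition}
\begin{proof}
By Lemma \ref{nil} there is a largest $N\geq0$ such that $(b_{\xi''})^Nf\xi\neq0$ for some point of $M$ and some $\xi,\xi''$ in its fibre. Here the power means composition. If $N=0$, then $b_{\xi''}$ kills $f(S)$, and also $jf(S)$ since it commutes with $j$. Taking the complex-linear part in $\xi''$ gives the assertion. So suppose that $N\geq1$.

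We use polynomials in two independent Gaussian variables $\xi,\xi'\in S$. Let $y$ be as in (\ref{exact}) and $b=b_\xi$, and let $y',b'$ be the same objects formed with $\xi'$. Put
\[
B=b+b'=b_{\xi+\xi'},\qquad m=\iota+B,
\]
so that $D_\lambda m=0$. Let $\delta$ be the derivation which multiplies a polynomial of bidegree $(p,q)$ in $(\xi,\bar\xi)$ by $p-q$ and treats $\xi'$ as a constant. It commutes with $D_\lambda$, and $\ee\circ\delta=0$. Set $z=\delta y=\lambda^{-1}v+w$. Then
\[
yz=2\lambda^{-1}vw,\qquad D_\lambda z=\delta b.
\]
Write $\Psi\approx0$ if the homogeneous part of $[\Psi]$ of total degree $2N+2$ in $(\xi,\xi')$ is annihilated by $\int_M\ee(\cdot)\,dV$. This holds for all elements in the image of $\delta$ and, by (\ref{stokes}), in the image of $D_\lambda$.

\medskip
\textbf{Claim.} Let $\alpha$ be a scalar $1$-form whose coefficients have degree at most one in $(\xi,\xi')$, and let $x\in\{y,z\}$. Then
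\begin{equation}\label{cl}
\alpha\,x\,e^m\approx0,\qquad \alpha\,x\,b\,e^m\approx0,\qquad (D_\lambda\alpha)\,yz\,e^m\approx0.
\end{equation}

Indeed, for real $s$, formula (\ref{ber}), Lemma \ref{nil} and the choice of $N$ give
\[
[\alpha\,x\,e^{\iota+b'+sb}]=\sum_{k=0}^N(-1)^k\alpha\big((b_{\xi'+s\xi})^kx\big).
\]
This has degree at most $N+2<2N+2$. Its value and its derivative at $s=1$ give the first two relations. For the third, integrate by parts:
\[
(D_\lambda\alpha)\,yz\,e^m\approx\alpha\,b\,z\,e^m-\alpha\,y\,(\delta b)\,e^m.
\]
The first term on the right has just been treated. The second is $\approx0$ because
\[
\alpha\,y\,(\delta b)\,e^m=\delta(\alpha\,y\,e^m)-(\delta\alpha)\,y\,e^m-\alpha\,z\,e^m.
\]
This proves the Claim.

\medskip
The derivation $i_\omega$ lowers the degree in $E$, so $[i_\omega\Psi]=0$ for every $\Psi$. Taking $\Psi=yz\,e^m$ gives
\[
0=\Big[\Big((i_\omega y)\,z+y\,(i_\omega z)+\big(i_\omega\iota+D_\lambda\, i_\omega(y+y')\big)\,yz\Big)e^m\Big].
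\]
The $1$-forms $i_\omega y$, $i_\omega z$ and $i_\omega y'$ have degree one. Hence $(i_\omega\iota)\,yz\,e^m\approx0$ by (\ref{cl}). Applying (\ref{cl}) to $\beta$ as well, we obtain $\eta\,yz\,e^m\approx0$. On the other hand, (\ref{ber}) gives
\[
[\eta\,yz\,e^m]=-2\lambda^{-1}\eta\big((1+B)^{-1}v,\,j(1+B)^{-1}v\big).
\]
Its part of degree $2N+2$ is $-2\lambda^{-1}\eta(B^Nv,jB^Nv)$. Since $\eta\geq0$, it follows that $B^Nv=0$ for all $\xi,\xi'$ over the non-empty open set where $\eta$ is positive definite.

Finally, $B^Nv$ is real analytic in holomorphic frames. Indeed, a hypercomplex structure is real analytic in $I$-holomorphic coordinates \cite{V99}. The metric of $S$ satisfies $\Phi=0$, so it solves the Hermitian-Einstein equation for any local real analytic hyperhermitian metric, and it is analytic by elliptic regularity. Thus $B^Nv=0$ on all of $M$, contrary to the choice of $N$.
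\end{proof}

\section{HyperK\"ahler metrics on HKT manifolds with trivial canonical bundle}

Call an induced structure $L$ \emph{regular} if the tangent bundle of $(M,L)$ has a filtration by holomorphic subbundles
\begin{equation}\label{filt}
0=E_0\subset E_1\subset\dots\subset E_\ell=E
\end{equation}
whose quotients $S_i=E_i/E_{i-1}$ are stable of degree zero. Theorem \ref{mt} will follow from the next statement.

\begin{proposition}\label{main}
Suppose that two induced structures $L$ and $L'\neq\pm L$ are regular. Then (a) or (b) of Theorem \ref{mt} holds.
\end{proposition}

We first study a single regular structure, which by Remark \ref{rot} we take to be $I$. Let $r_i$ be the rank of $S_i$. Give $S_i$ a Li-Yau metric and its Chern connection. A smooth splitting of (\ref{filt}) identifies $E$ with $G=\bigoplus S_i$, and the operator $d_0^E$ of $E$ with $d_0+c$. Here $c\in A^1(\End G)$ is strictly upper triangular.

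\begin{lemma}\label{hyp}
The connections on the bundles $S_i$ are hyperholomorphic.
\end{lemma}
\begin{proof}
Add the $(0,1)$ form $c$ to the connection of $G$. The resulting connection on $E$ has the same $d_0$ as the Obata connection, while its $d_1$ differs from the Obata one by some $a\in A^1(\End E)$. Its tensor $\Phi$ therefore equals $d_0^Ea$. This tensor is upper triangular, with the tensors $\Phi_i$ of the $S_i$ on the diagonal. So
\[
\sum_i\int\langle\Phi_i,\Phi_i\rangle\wedge\Omega^{n-2}=\int d_0\tr(a\wedge d_0^Ea)\wedge\Omega^{n-2}=0.
\]
As $\Phi_i\wedge\Omega^{n-1}=0$, formula (\ref{hr}) gives $\Phi_i=0$.
\end{proof}

By Lemma \ref{hodge}(i), the holomorphic trivialization of $\det E=\bigotimes\det S_i$ given by $\Theta$ is parallel for the unitary connection. Thus the unitary and Obata connections on $\det E$ agree. Powers of a $W$-valued $1$-form are taken in $\Lambda(E^*\oplus W)$.

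The next lemma shows that each stable factor carries a non-zero closed form, even when the extensions do not split.

\begin{lemma}\label{formal}
The smooth splitting can be chosen so that $d_1c=0$ and
\begin{equation}\label{iota}
\iota=P+d_0^EX+d_1Y,\qquad P=P_1+\dots+P_\ell,
\end{equation}
where $d_1$ is the operator of $G$ and the forms $P_i\in A^1(S_i)$ are closed. Moreover $\int P^{2n}\neq0$, and so every $P_i$ is non-zero.
\end{lemma}
\begin{proof}
Add a trivial line bundle $S_{\ell+1}$ to $G$, and put
\[
C=\begin{pmatrix}c&\iota\\0&0\end{pmatrix}=(C_{ik})_{1\leq i<k\leq\ell+1}.
\]
Since $d_0^E\iota=0$, we have $(d_0+C)^2=0$. We show by induction on $k-i$ that a unipotent gauge transformation brings all entries to the form $P_{ik}+d_1Y_{ik}$, with $P_{ik}$ closed.

Suppose that this holds for $k-i<q$. For $k-i=q$ the form
\[
d_0C_{ik}=-\sum_{i<l<k}C_{il}\wedge C_{lk}
\]
is $d_1$-closed. By Lemma \ref{hodge}(ii), $C_{ik}=P_{ik}+d_0X_{ik}+d_1Y_{ik}$. Conjugating $d_0+C$ by $1+\sum_{k-i=q}X_{ik}$ removes the terms $d_0X_{ik}$ and does not change the entries with $k-i<q$. This completes the induction.

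The $G$ block of the total gauge transformation is a change of splitting. Its last column changes $\iota$ by a $d_0^E$-exact form. This gives $d_1c=0$ and (\ref{iota}).

Put $\iota'=\iota-d_0^EX=P+d_1Y$. Then $\iota^{2n}-(\iota')^{2n}$ is $d_0$-exact, and $(\iota')^{2n}-P^{2n}$ is $d_1$-exact. Hence $\int P^{2n}=\int\iota^{2n}\neq0$. It remains to note that $P^{2n}$ is a multiple of $\prod_iP_i^{r_i}$.
\end{proof}

By (\ref{conj}) and (\ref{pos}), the forms
\begin{equation}\label{eta}
\eta_i=\langle P_i,P_i\rangle
\end{equation}
are closed, semipositive and non-zero. Locally $\eta_i$ is a sum of $r_i$ decomposable $2$-forms, so $\eta_i^k=0$ for $k>r_i$.

Let $\zeta:E\to S_\ell$ be the projection. The last component of (\ref{iota}) reads $\zeta\iota=P_\ell+d_0X_\ell+d_1Y_\ell$. Applying $d_0$ and Lemma \ref{hodge}(i), we see that $d_1Y_\ell=0$. Thus
\begin{equation}\label{top}
\zeta\iota=P_\ell+d_0X_\ell.
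\end{equation}
The form $\omega=-P_\ell^c\circ\zeta\in A^1(E^*)$ is $d_0$-closed, and $i_\omega\iota=\langle P_\ell,\zeta\iota\rangle$. Therefore
\begin{equation}\label{prim}
\eta_\ell=i_\omega\iota+d_0\langle P_\ell,X_\ell\rangle.
\end{equation}

\begin{proof}[Proof of Proposition \ref{main}]
Assume that (b) fails. Then each form (\ref{eta}), for either $L$ or $L'$, satisfies $\eta_i^n\not\equiv0$. Take $L=I$, so that $L'$ has a parameter $\lambda\in\cc\setminus\{0\}$. The operator $d_0$ of $L'$ is a multiple of $D_\lambda$. Hence (\ref{prim}), written for $L'$, is the hypothesis of Proposition \ref{comp}.

From now on (\ref{filt}) denotes the filtration for $I$. We apply Lemma \ref{nil} and Proposition \ref{comp} to the inclusion $f:S_1\to E$, and obtain
\begin{equation}\label{van}
\tr A_\xi=0,\qquad A_\xi=0\ \text{ on }S_1+jS_1.
\end{equation}

\textbf{Claim.} The open set $U$ on which $S_1+jS_1=E$ is not empty.

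Since $\eta_i^n\not\equiv0$, all the ranks satisfy $r_i\geq n$. Their sum is $2n$. If $\ell=1$ the Claim is clear, so let $\ell=2$ and $r_1=r_2=n$. Consider
\[
\gamma=(\zeta\iota)^n\in A^n(\det S_2).
\]
By (\ref{top}), $\gamma-P_2^n$ is $d_0$-exact.

We show that $d_1\gamma=0$. The isomorphism $\det S_2=\det S_1^*\otimes\det E$ respects the connections. Under it, $\gamma$ sends $\xi_1\wedge\dots\wedge\xi_n$ to $\pm v_1\cdots v_n\,\iota^n$, where $v_k=f\xi_k$. So $d_1\gamma$ is a signed sum of the terms
\[
A_{\xi_k}\,v_1\cdots\widehat{v_k}\cdots v_n\,\iota^n.
\]
Extend $A_{\xi_k}$ to a derivation of $\Lambda(E^*\oplus E)$ acting on $E$ only, and apply it to $v_1\cdots\widehat{v_k}\cdots v_n\,\iota^{n+1}$. This element has top degree in $E$, so the derivation multiplies it by $\tr A_{\xi_k}=0$. By (\ref{van}) the derivation kills every $v_l$, and it sends $\iota$ to $A_{\xi_k}$. The result is therefore also $n+1$ times the term above. Thus $d_1\gamma=0$.

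By (\ref{conj}), $\gamma^c$ is $d_0$-closed and $\gamma^c-(P_2^n)^c$ is $d_1$-exact. Hence, for a constant $\kappa\neq0$,
\[
\int\langle\gamma,\gamma\rangle=\int\langle\gamma,P_2^n\rangle=\int\langle P_2^n,P_2^n\rangle=\kappa\int\eta_2^n\neq0.
\]
At a point where $\langle\gamma,\gamma\rangle\neq0$, the maps $\zeta$ and $\zeta\circ j$ have no common kernel. This means $S_1\cap jS_1=0$, and the Claim follows.

\medskip
On $U$, (\ref{van}) gives $d_1f=0$, so $f$ is parallel there. Define
\[
T(\alpha)=|\alpha\circ f|^2+|\alpha^c\circ f|^2,\qquad\alpha\in E^*.
\]
This is a smooth semipositive hermitian form on $E^*$, invariant under the quaternionic structure. It is positive definite exactly on $U$, where it is parallel for the Obata connection. Its determinant with respect to $\Theta$ is thus a positive constant on each component of $U$. By continuity such a component is closed, so $U=M$.

The dual of $T$ is a hyperhermitian metric preserved by the torsion-free Obata connection. It is therefore hyperK\"ahler.
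\end{proof}

\begin{proof}[Proof of Theorem \ref{mt}]
Let $L$ be general, and suppose that $(M,L)$ has no singular distribution. A maximal chain of saturated subsheaves of the tangent sheaf then consists of subbundles. Its quotients have no subsheaves of intermediate rank, so they are stable. They have degree zero by Lemma \ref{deg}. Thus $L$ is regular.

If (c) fails, there are uncountably many such $L$, and Proposition \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The $d_0$-cohomology in degree two is spanned by $\Omega$. So a non-zero closed semipositive form can be written as $\eta=t\Omega+d_0\beta$. Pairing with $\Omega^{n-1}$ gives $t>0$, and then $\int\eta^n=t^n\int\Omega^n>0$. This excludes (b).

If (a) holds, the tangent bundle of every $(M,L)$ is Hermitian-Einstein. For general $L$ each saturated subsheaf has degree zero, and is therefore a direct summand \cite[Chapter V]{K87}. So (a) and (c) exclude each other.

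Suppose that (c) fails, and let $\Omega_0$ be the form of a hyperK\"ahler metric. Scale it so that $\Omega-\Omega_0=d_0\alpha$. Then $d_0d_1\alpha=0$, and Lemma \ref{hodge}(ii) gives $\Omega=\Omega_0+\pa\jpar\psi$. By (\ref{conj}) we may take $\psi$ real. Equation (\ref{qma}) becomes
\[
\big(\Omega_0+\pa\jpar(\phi+\psi)\big)^n=e^{F_0}\Omega_0^n,\qquad\text{where } e^{F_0}\Omega_0^n=e^F\Omega^n.
\]
As $\Omega_0^n$ is a constant multiple of $\Theta$, the normalization of $F$ becomes $\int_M(e^{F_0}-1)\Omega_0^n\wedge\overline{\Omega_0^n}=0$. Under this condition the equation has a smooth solution on any closed connected hyperK\"ahler manifold, by \cite[Theorem 1.1]{DS21}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{forms}]
As above, $L$ is regular. We take $L=I$ and use the splitting of Lemma \ref{formal}. Let $\sigma\neq0$ be a holomorphic $p$-form, regarded as a section of $\Lambda^pG^*$. The system $d_0\sigma=-c\cdot\sigma$ is strictly triangular, and $d_1c=0$. Induction on the components, with Lemma \ref{hodge}(i), shows that $\sigma$ is parallel for the unitary connection.

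Let $\sigma^*\in\Lambda^pG$ be its metric dual. Then $\chi=\sigma^*P^{2n-p}$ is a closed scalar form. As an element of $A^p$, the form $\sigma$ is a multiple of $\sigma(\iota^p)$. By (\ref{iota}), the difference $\sigma(\iota^p)-\sigma(P^p)$ is the sum of a $d_0$-exact and a $d_1$-exact form. Pointwise, $\sigma(P^p)\wedge\chi$ is a non-zero constant times $|\sigma|^2P^{2n}$. Since $|\sigma|$ is constant, we get $\int\sigma\wedge\chi\neq0$.

Thus a non-zero holomorphic form is neither $d_0$-exact nor $d_1$-exact. The first fact gives $h^{p,0}\leq h^{0,p}$. The second, applied to the holomorphic form $\pa\sigma=d_1\sigma$, gives $\pa\sigma=0$. Finally, the contractions of $\Theta$ with one or two holomorphic vector fields are holomorphic, hence $d$-closed. By Cartan's formula the vector fields commute.
\end{proof}

\begin{remark}
Two things separate Theorem \ref{mt} from the full conjecture. First, we know no manifold satisfying (c), but we cannot exclude it. The proof of Lemma \ref{formal} integrates by parts in top degree, and for a filtration by subsheaves this may leave residues along the singular locus. Second, in case (b) the subbundle $S_1$ and its image under $j$ need not span $E$, and the form in (\ref{prim}) may be degenerate. This happens on nilmanifolds. In that case we expect a parallel filtration of $E$ with parallel metrics on its quotients, but the argument above does not produce one.
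\end{remark}

\end{document}
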